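\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black]{hyperref}

\setlist{itemsep=1pt,topsep=3pt,parsep=0pt}
\newcommand{\para}[1]{\par\smallskip\noindent\textbf{#1}\enspace\ignorespaces}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bd}{\delta}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\ZZ}{\mathbb Z}

\title{Cycle double covers and exact cycle covers of infinite graphs}
\author{Claude}
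\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every finite bridgeless planar graph has a family of cycles that covers each edge exactly twice. In an infinite planar
graph the faces need not be bounded by finite cycles, and such a \emph{cycle double cover} has been known to exist only
under restrictions on the embedding and on the number of ends. We prove that every bridgeless planar graph, of any
cardinality, has a double cover by finite cycles. The same holds for every bridgeless graph without a Petersen minor
and for every graph with a nowhere-zero $4$-flow, hence for every $4$-edge-connected graph.

For general graphs we decide, for every $k\ne2$, when the edges can be covered exactly $k$ times by finite cycles; for
even $k\ge4$ it suffices that there is no bridge. We also cover each edge of a bridgeless graph at least once and at
most three times, improving Thomassen's bound of seven. The main tool states that countably many edge sets that meet
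all finite cuts evenly can be turned simultaneously into disjoint unions of finite cycles, by adding one common edge set
modulo~$2$. Its proof uses the piece tree of Assem, Mahmoud and Miraftab. The case $k=2$ for arbitrary infinite
bridgeless graphs remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Cycle covers of finite graphs}

A \emph{$k$-cover} of a graph is a family of cycles, with repetitions allowed, in which every edge occurs exactly $k$
times. A $2$-cover is called a \emph{cycle double cover}. Since a cycle meets every cut in an even number of edges, a
finite graph with a $k$-cover has no bridge, and if $k$ is odd it has no odd cut at all.

For finite graphs these conditions are sufficient. For odd $k$ this is Veblen's decomposition of a graph with even
degrees into cycles. Bermond, Jackson and Jaeger \cite{BJJ83} settled the case $k=4$ and Fan \cite{Fan92} the case
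$k=6$; together these give all even $k\ge4$. The case $k=2$ is the conjecture of Szekeres \cite{Sz73} and Seymour
\cite{Se79}, whose proof was announced by OpenAI in July 2026 (see \cite{Oum26}). It has three classical special cases:
planar graphs, where one takes the faces of each block; graphs with a nowhere-zero $4$-flow, among them the
$4$-edge-connected graphs \cite{Ja79}; and graphs without a Petersen minor \cite{AGZ94}.

\subsection{The infinite problem}

The definition of a $k$-cover applies unchanged to infinite graphs. The family may be infinite, but \emph{cycles are
always finite}. Nash-Williams \cite{NW60} proved in 1960 that a graph has a $1$-cover if and only if none of its finite
cuts is odd, and this settles every odd $k$.

For even $k$ much less was known. Thomassen \cite{Th17} showed that a bridgeless graph has a family of cycles covering
each edge at least once and at most seven times. As far as we know, there was no $k$ for which all bridgeless graphs
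were known to have a $k$-cover. Double covers were not available even for planar graphs: the best result, due to
Javaheri \cite{Jav26}, concerns locally finite plane graphs without accumulation points and with finitely many ends.
We solve the problem for all graphs when $k\ne2$, and in the three classical cases when $k=2$.

\subsection{What changes in infinite graphs}\label{sec:changes}

The covers obtained from flows arise in two steps. One finds a few edge sets that meet every cut evenly and cover each
edge the right number of times, and then one splits each set into cycles. Call an edge set \emph{cut-even} if it meets
every finite cut in an even number of edges, and \emph{decomposable} if it is a union of edge-disjoint cycles. The first
step survives in infinite graphs, because the cut-even sets form a closed subset of $\{0,1\}^{E(G)}$. The second does
not.

Consider the double ladder, with squares $s_n$ ($n\in\ZZ$), and write $+$ for symmetric difference. The sets
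\begin{equation}\label{eq:ladder}
X_1=\sum_{n\text{ even}}s_n,\qquad X_2=\sum_{n\text{ odd}}s_n,\qquad X_3=\sum_{n\in\ZZ}s_n,\qquad X_4=\emptyset
\end{equation}
are cut-even and cover each edge twice. But $X_3$ consists of the two rails and contains no cycle, although it is the
limit of the cycles $s_{-N}+\dots+s_N$. Thus decomposability is not a closed condition.

\subsection{Results}\label{sec:results}

Graphs may have parallel edges and may be of any cardinality. A graph has a \emph{nowhere-zero $4$-flow} if its edge set
is the union of two cut-even sets. Equivalently, its edges can be given nonzero values in $\ZZ_2^2$ that sum to zero on
every finite cut.

\begin{mainthm}[double covers]\label{thm:cdc}
Let $G$ be a bridgeless graph such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G$ has no Petersen minor, or
\item $G$ has a nowhere-zero $4$-flow.
\end{enumerate}
Then $G$ has a cycle double cover, which can be chosen to contain any given finite family of edge-disjoint cycles. In
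particular, all bridgeless planar graphs and all $4$-edge-connected graphs have cycle double covers.
\end{mainthm}

\begin{mainthm}[exact covers]\label{thm:exact}
Let $k\ne2$ be a positive integer. A graph has a $k$-cover if and only if it is bridgeless and $k|F|$ is even for every
finite cut $F$. In particular, every bridgeless graph has a $k$-cover for each even $k\ge4$.
\end{mainthm}

\begin{mainthm}[at most three times]\label{thm:three}
Every bridgeless graph has a family of cycles in which each edge occurs at least once and at most three times.
\end{mainthm}

Theorems~\ref{thm:cdc}(ii), \ref{thm:exact} and~\ref{thm:three} all come from the following statement.

\begin{mainthm}[simultaneous decomposition]\label{thm:shift}
Let $X_1,X_2,\dots$ be finitely or countably many cut-even sets of a graph $G$. Then there is a set $T\subseteq E(G)$
such that all the sets $X_i+T$ are decomposable.
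\end{mainthm}

For the two sets $E(G)$ and $\emptyset$, Theorem~\ref{thm:shift} gives the theorem of Nash-Williams. We do not prove
that every infinite bridgeless graph has a cycle double cover; Remark~\ref{rem:open} says where the method stops.

\subsection{Previous work}\label{sec:history}\leavevmode

\para{Cycle decompositions.} After Nash-Williams' theorem \cite{NW60}, Laviolette \cite{La05} showed that every graph
splits into countable subgraphs whose finite minimal cuts are cuts of the whole graph. This reduces the questions
considered here to countable graphs.

\para{Infinite circles.} Bruhn, Diestel and Stein \cite{BDS05} studied covers with prescribed multiplicities in locally
finite graphs. They showed that Seymour's faithful cover conjecture passes from finite to locally finite graphs if
infinite circles through the ends are admitted, and that it fails for finite cycles. So a finite covering theorem
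cannot in general be expected to transfer in our sense.

\para{Thomassen's bound.} In 2017 Thomassen \cite{Th17} gave an elementary proof of Nash-Williams' theorem and a proof
of Laviolette's theorem that does not depend on it. The same paper contains the cover with multiplicities between one
and seven that Theorem~\ref{thm:three} improves.

\para{Planar graphs.} Javaheri \cite[Thm.~1.2]{Jav26} found cycle double covers of infinite $2$-connected plane graphs
without edge accumulation points whose boundary has finitely many components. He deduced the same for connected locally
finite bridgeless graphs with a $2$-basis and finitely many ends \cite[Thm.~1.3]{Jav26}, and showed that finitely many
edge-disjoint cycles avoiding the boundary can be prescribed \cite[Thm.~1.4]{Jav26}. His proof labels faces with the
help of the Four Colour Theorem. Theorem~\ref{thm:cdc}(i) contains these three results, and its proof uses neither an
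embedding nor the Four Colour Theorem.

\para{The piece tree.} Assem, Mahmoud and Miraftab \cite{AMM26} proved Nash-Williams' orientation conjectures. They too
had to obtain a property that is not closed, namely that every infinite cut has infinitely many arcs in each direction.
They divide the graph into nested pieces, each with a finite core containing the vertices at which earlier edges attach,
and close up the edges of one level inside the cores of the next. Every edge is then used by only two levels.
Sections~\ref{sec:tree} and~\ref{sec:local} adapt this idea from directed cycles to sums modulo~$2$, and
Section~\ref{sec:petersen} uses the first step of their construction.

\subsection{The idea of the proof}\label{sec:idea}\leavevmode

\para{Translation.} Suppose that every edge lies in exactly half of the sets $X_1,\dots,X_{2k}$. Then the same is true
of $X_1+T,\dots,X_{2k}+T$, whatever $T$ is. In finite graphs this is the familiar way to put a prescribed cycle into the
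double cover given by a $4$-flow (see \cite{Zh12}). We use the freedom in $T$ to break up infinite components. In
\eqref{eq:ladder}, for instance, let $T$ be the sum of the squares $s_n$ with $n\equiv0,1\pmod4$. All four translates
are then disjoint unions of hexagons (Figure~\ref{fig:ladder}).

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.8cm,y=0.5cm]
\foreach \row/\sh/\lab in {0/1/{X_1+T},1/3/{X_2+T},2/2/{X_3+T},3/0/{X_4+T}}{
\begin{scope}[yshift=-\row*0.9cm]
\node[anchor=east,font=\small] at (-0.7,0.5) {$\lab$};
\clip (-0.4,-0.2) rectangle (10.4,1.2);
\draw[gray] (-1,0)--(11,0) (-1,1)--(11,1);
\foreach \n in {0,...,10}{\draw[gray] (\n,0)--(\n,1);}
\foreach \m in {-4,0,4,8}{\draw[line width=1.4pt] (\sh+\m,0) rectangle (\sh+\m+2,1);}
\end{scope}}
\end{tikzpicture}
\caption{Translates of the four sets \eqref{eq:ladder}. Their hexagons (thick) form a cycle double cover of the double
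ladder.}\label{fig:ladder}
\end{figure}

\para{Local cycles.} In a connected countable graph the piece tree supplies a substitute for the squares. It splits the
edges into finite levels, and each cut-even set $X_i$ becomes a sum $\sum_nX_{i,n}$ in which $X_{i,n}$ has even degrees
and lies in the levels $n$ and $n+1$. We let the $n$-th term of $T$ copy the $n$-th term of one of the $X_i$, serving
each $i$ infinitely often. Then infinitely many terms of $X_i+T$ vanish. These gaps cut $X_i+T$ into finite sets with
even degrees.

\para{Graphs without a Petersen minor.} Here we choose the cycles one at a time. We enlarge the finite set of edges
covered once so far to a finite set whose deletion leaves bridgeless pieces, and we contract these pieces. The theorem
of Alspach, Goddyn and Zhang provides a suitable next cycle in the finite quotient. It can be closed up inside the
pieces without exhausting any of their edges.

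\subsection{Organization}
Section~\ref{sec:prelim} contains the notation and two elementary lemmas, and Section~\ref{sec:translates} turns
translates into covers. Sections~\ref{sec:tree} and~\ref{sec:local} prove Theorem~\ref{thm:shift} for connected
countable graphs. Section~\ref{sec:engine} states the finite theorems and applies compactness.
Section~\ref{sec:petersen} deals with countable graphs without a Petersen minor. The proofs are completed in
Section~\ref{sec:all}, and Section~\ref{sec:examples} shows that two natural strengthenings are false.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

We use the Axiom of Choice freely. Graphs are loopless, except for the finite contractions defined below; a loop counts
as a cycle and adds two to the degree of its vertex. Two parallel edges form a cycle. We identify paths and cycles with
their edge sets. \emph{Countable} includes finite.

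A \emph{cut} of $G$ is the set $\bd_G(A)$ of edges between some $A\subseteq V(G)$ and its complement; it may be empty. A
\emph{bridge} is an edge that forms a cut by itself, or equivalently an edge on no cycle. Bridgeless graphs need not be
connected. If each edge lies in only finitely many of the sets $Y_0,Y_1,\dots$, then $\sum_nY_n$ denotes the set of
edges that lie in an odd number of them.

An edge set is \emph{Eulerian} if it is \emph{finite} and has even degree at every vertex. The Eulerian sets are exactly
the finite decomposable sets, and they are cut-even. The sum of two Eulerian sets is Eulerian, and the sum of two
cut-even sets is cut-even.

\begin{lemma}[finite changes]\label{lem:change}
Let $X$ be decomposable.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every Eulerian set $Y$, the set $X+Y$ is decomposable.
\item For every finite family $\cS$ of edge-disjoint cycles there is an Eulerian set $Y$ such that $X+Y$ has a
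decomposition into cycles that contains $\cS$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a decomposition of $X$. For a finite edge set $F$ let $D(F)$ be the union of those of its cycles that contain an
edge of $F$. This set is Eulerian, and $X\setminus D(F)$ is decomposable and disjoint from $F$.

(a) The set $X+Y$ is the disjoint union of $X\setminus D(Y)$ and the Eulerian set $D(Y)+Y$.

(b) Let $S:=\bigcup\cS$ and $Y:=D(S)+S$. Then $X+Y$ is the disjoint union of $X\setminus D(S)$ and $S$.
\end{proof}

\subsection{Finite contractions}

For a nonempty finite set $F\subseteq E(G)$, let $G_F$ be the following finite graph with edge set $F$. Its vertices are
the components of $G-F$ that contain an end of an edge of $F$, and each edge joins the components containing its ends.

\begin{lemma}[cuts and lifts]\label{lem:contr}\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item The cuts of $G_F$ are exactly the cuts of $G$ that are contained in $F$. Hence $G_F$ is bridgeless if $G$ is. If
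$G$ is $4$-edge-connected, then $G_F$ is $4$-edge-connected or has only one vertex.
\item Every cycle $C$ of $G_F$ has a \emph{lift}, that is, a cycle $\widehat C$ of $G$ with $\widehat C\cap F=C$.
\item If $G$ has no Petersen minor, then neither has $G_F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\bd_G(A)\subseteq F$ if and only if $A$ is a union of vertex sets of components of $G-F$. In that case
$\bd_G(A)$ is the cut of $G_F$ determined by these components.

(b) The cycle $C$ passes once through each of its vertices $W$, arriving at some $u\in V(W)$ and leaving from some
$v\in V(W)$. Insert a $u$--$v$ path of $W$, which is trivial if $u=v$. The inserted paths lie in different components of
$G-F$, so the result is a cycle.

(c) $G_F$ is a minor of $G$.
\end{proof}

\section{Translates, and why they suffice}\label{sec:translates}

\begin{definition}[translatable]
Edge sets $X_1,X_2,\dots$ of $G$ are \emph{translatable} if there is a set $T\subseteq E(G)$ such that every $X_i+T$ is
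decomposable.
\end{definition}

\begin{lemma}[from translates to covers]\label{lem:cover}
Let $X_1,\dots,X_m$ be translatable, and let $\cS$ be a finite family of edge-disjoint cycles. Then $G$ has a family of
cycles containing $\cS$ such that an edge lying in exactly $j$ of the sets $X_i$ lies on exactly $j$ or exactly $m-j$ of
the cycles. The family splits into $m$ classes, each consisting of edge-disjoint cycles.
\end{lemma}
\begin{proof}
Choose $T$ as in the definition. Apply Lemma~\ref{lem:change}(b) to $X_1+T$ to obtain $Y$, and put $T':=T+Y$. Then
$X_1+T'$ has a decomposition containing $\cS$, and the other sets $X_i+T'$ are decomposable by
Lemma~\ref{lem:change}(a). Take the cycles of these $m$ decompositions. An edge that lies in $j$ of the sets $X_i$ lies
in $m-j$ of the translates if it belongs to $T'$, and in $j$ of them otherwise.
\end{proof}

To obtain a $k$-cover it is therefore enough to show that
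\begin{enumerate}[label=(\Alph*)]
\item cut-even sets are always translatable, and
\item there are $2k$ cut-even sets such that every edge lies in exactly $k$ of them.
\end{enumerate}
Statement (A) is Theorem~\ref{thm:shift}, and it is the purpose of the piece tree. Statement (B) is accessible to
compactness, and we take it up in Section~\ref{sec:engine}.

\section{The piece tree}\label{sec:tree}

In this section and the next, $G$ is a connected countable graph with edges $e_0,e_1,\dots$, and ``first'' refers to
this order. The following is a version of \cite[Construction~4.5]{AMM26}. The pieces and cores there are
$2$-edge-connected; for parity arguments connected ones are enough.

\begin{construction}[pieces, cores and levels]\label{con:tree}
We define finite edge sets $\emptyset=E_{-1}\subseteq E_0\subseteq E_1\subseteq\cdots$. Suppose that $E_{n-1}$ is
given.
\begin{enumerate}[label=\textup{(P\arabic*)},leftmargin=3em]
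\item The \emph{pieces} of depth $n$ are the components of $G-E_{n-1}$ that have an edge. The \emph{terminals} of such a
piece are its vertices that are incident with an edge of $E_{n-1}$.
\item For each piece $Z$ of depth $n$ choose a \emph{core} $K(Z)$: a finite connected subgraph of $Z$ that contains the
first edge and all terminals of $Z$.
\item The \emph{level} $O_n$ is the set of all edges of these cores, and $E_n:=E_{n-1}\cup O_n$.
\end{enumerate}
Every piece of depth $n+1$ lies in exactly one piece of depth $n$, so the pieces form a tree.
\end{construction}

\begin{lemma}[levels]\label{lem:levels}
The construction is well defined. The levels $O_0,O_1,\dots$ are finite and pairwise disjoint, and their union is
$E(G)$.
\end{lemma}
\begin{proof}
Suppose that $E_{n-1}$ is finite. As $G$ is connected, there are at most $|E_{n-1}|+1$ pieces of depth $n$, each with
finitely many terminals. A core of $Z$ is obtained by joining the first edge of $Z$ to every terminal by a path in $Z$.
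So $O_n$ is finite, and it is disjoint from $E_{n-1}$.

The first edge of $G$ outside $E_{n-1}$, if there is one, is the first edge of its piece and therefore belongs to $O_n$.
By induction $e_j\in E_j$ for every edge $e_j$.
\end{proof}

\section{Local cycles}\label{sec:local}

The next lemma plays the role of \cite[Lemma~5.2]{AMM26}. The edges of a cut-even set on its lowest level can be closed
up inside the cores of the following level.

\begin{lemma}[closing one level]\label{lem:close}
Let $X$ be cut-even and disjoint from $E_{n-1}$. Then there is an Eulerian set $Y\subseteq O_n\cup O_{n+1}$ with
$Y\cap O_n=X\cap O_n$.
\end{lemma}
\begin{proof}
Put $F:=X\cap O_n=X\cap E_n$, and let $U$ be the finite set of vertices that have odd degree in $F$. Let $W$ be a
component of $G-E_n$. The cut $\bd_G(V(W))$ is contained in $E_n$, so it is finite and meets $X$ and $F$ in the same
edges. Summing the degrees in $F$ over $V(W)$ gives
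\[|U\cap V(W)|\ \equiv\ |F\cap\bd_G(V(W))|\ =\ |X\cap\bd_G(V(W))|\ \equiv\ 0\pmod 2.\]
Suppose that $W$ meets $U$. Then $W$ has at least two vertices, so it is a piece of depth $n+1$. The vertices of
$U\cap V(W)$ are incident with edges of $E_n$. They are therefore terminals and lie in $K(W)$. Pair them up, and join
each pair by a path in $K(W)$.

Let $J$ be the sum of these paths over all $W$. Then $J\subseteq O_{n+1}$, and the vertices of odd degree in $J$ are
exactly those of $U$. Hence $Y:=F+J$ is as required.
\end{proof}

\begin{lemma}[local expansion]\label{lem:expand}
Every cut-even set $X$ can be written as $X=\sum_{n\ge0}Y_n$ with Eulerian sets $Y_n\subseteq O_n\cup O_{n+1}$.
\end{lemma}
\begin{proof}
We choose the $Y_n$ in turn so that the remainder $R_n:=X+Y_0+\dots+Y_{n-1}$ is disjoint from $E_{n-1}$. This holds for
$R_0=X$. Each $R_n$ is cut-even, so Lemma~\ref{lem:close} applies to it; let $Y_n$ be the resulting set. Then
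$R_{n+1}=R_n+Y_n$ avoids both $E_{n-1}$ and $O_n$, as needed.

By Lemma~\ref{lem:levels}, any given edge lies in some $E_n$. It lies neither in $R_{n+1}$ nor in any $Y_j$ with $j>n$.
So it belongs to $X$ if and only if it belongs to $\sum_jY_j$.
\end{proof}

\begin{theorem}[translates in countable graphs]\label{thm:ctble}
In a connected countable graph, any countably many cut-even sets are translatable.
\end{theorem}
\begin{proof}
Let $X_i$ ($i\in I$) be the sets, where $I$ is nonempty and countable. By Lemma~\ref{lem:expand} write
$X_i=\sum_nX_{i,n}$ with Eulerian sets $X_{i,n}\subseteq O_n\cup O_{n+1}$. Choose a sequence $\iota(0),\iota(1),\dots$
in $I$ that takes every value infinitely often, and put
\[T:=\sum_{n\ge0}X_{\iota(n),n}.\]
The sum is defined because each edge lies in at most two of its terms.

Fix $i\in I$. We have $X_i+T=\sum_nY_n$, where $Y_n:=X_{i,n}+X_{\iota(n),n}$ is an Eulerian subset of
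$O_n\cup O_{n+1}$. Let $a_1<a_2<\cdots$ be the indices $n$ with $\iota(n)=i$, and put $a_0:=-1$. Then
$Y_{a_j}=\emptyset$ for all $j\ge1$, so $X_i+T$ is the sum of the Eulerian sets
\[B_j:=\sum_{a_{j-1}<n<a_j}Y_n\ \subseteq\ \bigcup_{a_{j-1}<n\le a_j}O_n\qquad(j\ge1).\]
The unions on the right are pairwise disjoint. Hence $X_i+T$ is the disjoint union of the $B_j$, and each $B_j$
decomposes into cycles.
\end{proof}

\section{The finite engine}\label{sec:engine}

We use three theorems on finite graphs. In the first two, the Eulerian sets may be empty or repeated. Loops are harmless
in all three, since a loop is a cycle that lies in no cut.

\begin{theorem}[Jaeger \cite{Ja79}]\label{thm:jaeger}
The edge set of a finite bridgeless graph is a union of three Eulerian sets. The edge set of a finite
$4$-edge-connected graph is a union of two Eulerian sets.
\end{theorem}

\begin{theorem}[Fan \cite{Fan92}]\label{thm:fan}
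Every finite bridgeless graph has ten Eulerian sets such that each edge lies in exactly six of them.
\end{theorem}

\begin{theorem}[Alspach, Goddyn and Zhang \cite{AGZ94}]\label{thm:agz}
Let $H$ be a finite graph without a Petersen minor, and let $p$ assign a nonnegative integer to each edge. Suppose that
the total weight $p(F)$ of every cut $F$ is even, and that $p(e)\le p(F\setminus\{e\})$ for all $e\in F$. Then $H$ has a
family of cycles in which every edge $e$ occurs exactly $p(e)$ times.
\end{theorem}

The first two theorems pass to infinite graphs when Eulerian sets are replaced by cut-even sets.

\begin{lemma}[compactness]\label{lem:compact}
Let $\cP$ be a nonempty family of subsets of $\{1,\dots,m\}$. Suppose that every finite contraction $G_F$ has Eulerian
sets $X_1,\dots,X_m$ such that $\{i:e\in X_i\}\in\cP$ for each of its edges $e$. Then $G$ has cut-even sets
$X_1,\dots,X_m$ such that $\{i:e\in X_i\}\in\cP$ for all $e\in E(G)$.
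\end{lemma}
\begin{proof}
A point $\varphi$ of the compact space $\cP^{E(G)}$ defines the sets $X_i=\{e:i\in\varphi(e)\}$. For each nonempty
finite cut, the condition that all $X_i$ meet it evenly defines a closed set. Given finitely many such cuts, let $F$ be
their union. They are cuts of $G_F$ by Lemma~\ref{lem:contr}(a), so the Eulerian sets of $G_F$ meet them evenly. These
sets determine $\varphi$ on $F$, and any extension to $E(G)$ satisfies the given conditions. The closed sets thus have
the finite intersection property, and hence a common point.
\end{proof}

\begin{proposition}[cut-even covers]\label{prop:even}
Every bridgeless graph has
\begin{enumerate}[label=\textup{(\alph*)}]
\item four cut-even sets such that each edge lies in one, two or three of them;
\item eight cut-even sets such that each edge lies in exactly four of them;
\item twelve cut-even sets such that each edge lies in exactly six of them.
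\end{enumerate}
Moreover, every $4$-edge-connected graph has a nowhere-zero $4$-flow.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:contr}(a), Theorem~\ref{thm:jaeger} and Lemma~\ref{lem:compact}, there are cut-even sets
$X_1,X_2,X_3$ whose union is $E(G)$. Together with $\emptyset$ they satisfy (a).

For (b) take, as in \cite{BJJ83}, the eight sums $\sum_{i\in I}X_i$ with $I\subseteq\{1,2,3\}$. If $e\in X_j$, then
adding $j$ to $I$ or removing it changes whether $e$ lies in the sum. So $e$ lies in exactly four of the sums.

For (c) apply Lemma~\ref{lem:compact} with Theorem~\ref{thm:fan}, and add two copies of $\emptyset$. The last assertion
follows in the same way from the second part of Theorem~\ref{thm:jaeger}; if $G_F$ has only one vertex, then $F$ itself
is Eulerian in $G_F$.
\end{proof}

\section{Graphs without a Petersen minor}\label{sec:petersen}

We now need pieces that are bridgeless. They are provided by the following form of \cite[Lemmas~4.1 and~4.3]{AMM26}.

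\begin{lemma}[bridgeless pieces]\label{lem:pieces}
In a bridgeless graph $G$, every finite edge set is contained in a finite edge set $F$ such that $G-F$ is bridgeless.
\end{lemma}
\begin{proof}
Let $e$ be an edge and $C$ a cycle through $e$. If $b$ is a bridge of $G-e$, then $\{b,e\}$ is a cut of $G$, and so
$b\in C$. Thus $G-e$ has only finitely many bridges. Deleting them destroys no cycle of $G-e$, so it leaves a bridgeless
graph. Repeat this step as long as an edge of the given set is still present.
\end{proof}

In the next lemma, $S$ stands for the edges that must be covered once more, while all other edges must be covered twice
more. Using a cycle $D$ then exhausts the edges of $D\cap S$.

\begin{lemma}[a removable cycle]\label{lem:remove}
Let $G$ be a bridgeless graph without a Petersen minor, let $S\subseteq E(G)$ be Eulerian, and let $e\in E(G)$. Then $e$
lies on a cycle $D$ such that $G-(D\cap S)$ is bridgeless.
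\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pieces} choose a finite set $F\supseteq S\cup\{e\}$ such that $G-F$ is bridgeless. By
Lemma~\ref{lem:contr}, the graph $G_F$ is bridgeless and has no Petersen minor.

Put $p:=1$ on $S$ and $p:=2$ on $F\setminus S$. Every cut $F'$ of $G_F$ is a finite cut of $G$, so it meets $S$ evenly,
and $p(F')$ is even. For $f\in F'$ the number $p(F'\setminus\{f\})$ is positive, as $f$ is not a bridge, and it has the
parity of $p(f)\in\{1,2\}$. So it is at least $p(f)$. Theorem~\ref{thm:agz} now gives a family of cycles of $G_F$
covering each $f\in F$ exactly $p(f)$ times. Let $C$ be a member containing $e$, and let $D$ be a lift of $C$. Since
$S\subseteq F$, we have $D\cap S=C\cap S$.

Let $f$ be an edge of $G$ outside $C\cap S$. We must find a cycle through $f$ that avoids $C\cap S$. If $f\notin F$,
there is one in $G-F$. If $f\in F$, then $p(f)=2$ or $f\notin C$, so $f$ lies on a member $C'$ of the family other than
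the chosen member $C$. The edges of $C\cap S$ are covered only once, so $C'$ avoids them. A lift of $C'$ is the required
cycle.
\end{proof}

\begin{theorem}[countable graphs without a Petersen minor]\label{thm:petersen}
Let $G$ be a countable bridgeless graph without a Petersen minor. Then every finite family $\cS$ of edge-disjoint cycles
of $G$ extends to a cycle double cover.
\end{theorem}
\begin{proof}
Enumerate $E(G)$. We define bridgeless subgraphs $G=G_0\supseteq G_1\supseteq\cdots$ and Eulerian sets
$S_n\subseteq E(G_n)$, starting with $S_0:=\bigcup\cS$. If $G_n$ has no edge we stop. Otherwise apply
Lemma~\ref{lem:remove} to $G_n$, $S_n$ and the first edge of $G_n$, let $D_n$ be the resulting cycle, and put
\[G_{n+1}:=G_n-(D_n\cap S_n),\qquad S_{n+1}:=S_n+D_n.\]
Then $G_{n+1}$ is bridgeless, and $S_{n+1}$ is an Eulerian subset of $E(G_{n+1})$.

By induction on $n$, the cycles of $\cS$ together with $D_0,\dots,D_{n-1}$ cover the edges outside $G_n$ exactly twice,
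the edges of $S_n$ exactly once, and no other edge. In particular, an edge can be the first edge of $G_n$ for at most two
values of $n$. Since each edge has finitely many predecessors in the enumeration, it is deleted after finitely many
steps. Hence $\cS$ and the cycles $D_n$ together cover every edge exactly twice.
\end{proof}

\section{Arbitrary cardinality}\label{sec:all}

The passage to all graphs rests on one known theorem. A \emph{bond} is a minimal nonempty cut.

\begin{theorem}[Laviolette \cite{La05}; see also {\cite[Thm.~3]{Th17}}]\label{thm:lav}
Every graph $G$ has an edge-decomposition into connected countable subgraphs, called \emph{parts}, such that each finite
bond of a part is a cut of $G$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Let $H$ be a part of such a decomposition. A finite cut of $H$ is a disjoint union of finite bonds of $H$, and these are
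cuts of $G$. So the sets $X_i\cap E(H)$ are cut-even in $H$. By Theorem~\ref{thm:ctble} there is $T_H\subseteq E(H)$
such that all the sets $(X_i\cap E(H))+T_H$ are decomposable. For $T:=\bigcup_HT_H$, the set $X_i+T$ is the disjoint
union of these sets over all parts $H$, so it is decomposable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cdc}]
Let $\cS$ be the given finite family of cycles.

(i) Decompose $G$ by Theorem~\ref{thm:lav}. Each part is bridgeless, because a bridge of a part would be a bridge of
$G$. Replace the finitely many parts that contain an edge of $\bigcup\cS$ by their union, which is again countable and
bridgeless. Apply Theorem~\ref{thm:petersen} to this union with the family $\cS$, and to every other part with the empty
family. Together these covers form a cycle double cover of $G$.

(ii) Let $E(G)=X_1\cup X_2$ with $X_1,X_2$ cut-even. Each edge lies in exactly two of the four cut-even sets $X_1$,
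$X_2$, $X_1+X_2$ and $\emptyset$. They are translatable by Theorem~\ref{thm:shift}, and Lemma~\ref{lem:cover} gives a
cycle double cover containing $\cS$.

Finally, planar graphs satisfy (i), and $4$-edge-connected graphs satisfy (ii) by Proposition~\ref{prop:even}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose that $G$ has a $k$-cover. Then every edge lies on a cycle. A finite cut $F$ meets finitely many members of the
cover, each in an even number of edges, and these numbers add up to $k|F|$. So the conditions are necessary.

Conversely, assume that they hold. If $k$ is odd, then $E(G)$ is cut-even. Theorem~\ref{thm:shift} and
Lemma~\ref{lem:cover}, applied to $E(G)$ and $\emptyset$, give a $1$-cover, and we take $k$ copies of it. If $k$ is
even, apply the same two results to the sets of Proposition~\ref{prop:even}(b) and~(c). This gives a $4$-cover and a
$6$-cover. Every even $k\ge4$ is a sum of fours and sixes, so copies of these covers form a $k$-cover.
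\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Apply Theorem~\ref{thm:shift} and Lemma~\ref{lem:cover} to the four sets of Proposition~\ref{prop:even}(a). If
$j\in\{1,2,3\}$, then also $4-j\in\{1,2,3\}$.
\end{proof}

\section{Examples and remarks}\label{sec:examples}

\subsection{Two finite statements that fail}

A finite graph with a nowhere-zero $4$-flow has a cycle double cover that splits into three classes of edge-disjoint
cycles. Our proof of Theorem~\ref{thm:cdc}(ii) uses four classes, and this cannot be avoided.

\begin{proposition}[three classes do not suffice]\label{prop:four}
There is a cubic planar graph with a nowhere-zero $4$-flow in which no cycle double cover splits into three classes of
edge-disjoint cycles.
\end{proposition}
\begin{proof}
Draw three half-lines $R_0,R_1,R_2$ from a point $o$ of the plane, with indices modulo $3$. For each $n\ge1$ add a
\emph{rung}, the arc of radius $n$ between the consecutive half-lines $R_n$ and $R_{n+1}$. With $o$ and the ends of the
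rungs as vertices, this is a cubic plane graph $G$. Let $A_n$ consist of $o$ and the ends of the first $n$ rungs. The cut
$\bd_G(A_n)$ has one edge on each half-line, and $G-A_n$ is connected. So every finite cut has a finite side.

Give the edges at $o$ three different colours. If the two edges of $\bd_G(A_{n-1})$ at the ends of rung $n$ have colours
$i$ and $j$, give the rung the third colour, and continue on the two half-lines with $j$ and $i$ respectively. This is a
proper $3$-edge-colouring. The union of two colours is $2$-regular, hence cut-even, so $G$ has a nowhere-zero $4$-flow.

Now suppose that a cycle double cover splits into three classes. Label each edge by the class that does not use it. Each
class uses at most two edges of a cut of size three, and the three classes use six in total. So the edges of such a cut
have three different labels; this applies to the cuts $\bd_G(A_n)$ and to the edges at each vertex.

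Let $C$ be a member of the cover, and let $n$ be least with $V(C)\subseteq A_n$. The ends of rung $n$ have degree two in
$G[A_n]$. Hence $C$ contains this rung and the two edges of $\bd_G(A_{n-1})$ at its ends. Any two of these three edges lie
in a common cut of size three, so all three labels occur on $C$. But the class of $C$ is not the label of any edge of
$C$, a contradiction.
\end{proof}

In the finite graphs covered by Theorem~\ref{thm:cdc}, every family of edge-disjoint cycles extends to a double cover.
In infinite graphs the restriction to finite families is needed.

\begin{proposition}[infinitely many cycles cannot be prescribed]\label{prop:infinite}
There is a cubic planar graph with a nowhere-zero $4$-flow and a family of vertex-disjoint cycles that is contained in
no cycle double cover.
\end{proposition}
\begin{proof}
Take concentric $4$-cycles $Q_n=x_ny_nx'_ny'_n$ for $n\ge0$. Add the edge $x_0x'_0$ and the edges $y_nx_{n+1}$ and
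$y'_nx'_{n+1}$, and call the added edges \emph{spokes}. The graph is cubic and planar, and every finite cut has a finite
side. Colouring each $Q_n$ alternately with two colours and the spokes with a third gives a nowhere-zero $4$-flow, as in
the previous proof.

Suppose that a cycle double cover contains all the $Q_n$. Its remaining members cover the edges of the $Q_n$ once and the
spokes twice. At a vertex $v$ of $Q_n$, the two members through the spoke at $v$ use up both edges of $Q_n$ at $v$. So
every remaining member that passes through $v$ uses the spoke at $v$.

Let $C$ be a remaining member, and let $n$ be largest such that $C$ has a vertex on $Q_n$. Then $C$ contains an edge of
$Q_n$, and hence $y_n$ or $y'_n$. It uses the spoke there and reaches $Q_{n+1}$, a contradiction.
\end{proof}

\subsection{Further remarks}

\begin{remark}[the remaining case]\label{rem:open}
We do not know whether every infinite bridgeless graph has a cycle double cover. By Theorem~\ref{thm:lav} it would
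suffice to treat countable graphs. The finite double cover theorem provides eight Eulerian sets covering each edge twice
\cite[Thm.~18]{Oum26}, so by Lemma~\ref{lem:compact} every bridgeless graph has eight cut-even sets with this property.
Translation, however, puts the edges of $T$ into six of them. It preserves multiplicity two only for four sets, and the
Petersen graph has no double cover by four Eulerian sets.

The argument of Section~\ref{sec:petersen} stops at the same graph. The conclusion of Theorem~\ref{thm:agz} fails for
the Petersen graph with weight two on a perfect matching and weight one elsewhere \cite{Se79}. We also leave open whether
the bound three in Theorem~\ref{thm:three} can be lowered to two.
\end{remark}

\end{document}
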